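\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\Frac{\operatorname{Frac}}
\def\gr{\operatorname{gr}}
\def\GK{\operatorname{GKdim}}
\def\End{\operatorname{End}}
\def\spec{\operatorname{Spec}}
\def\C{\mathbb C}

\begin{document}

\title[The Dixmier-Moeglin equivalence in dimension three]{The Dixmier-Moeglin equivalence in dimension three via resonant differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification}. Primary 16D60; Secondary 12H05, 16P90, 16S36, 16T05.}

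\begin{abstract}
The recorded failures of the Dixmier-Moeglin equivalence among finitely generated noetherian algebras have Gelfand-Kirillov dimension at least four, and below four the Poisson form of the equivalence is a theorem.
We show that the classical equivalence nevertheless fails in dimension three.
For every $d\geq 3$ we construct a filtered deformation of the complex polynomial ring in $d$ variables whose zero ideal is primitive but not locally closed.
Among filtered deformations of normal affine domains this is optimal, as we prove the equivalence for these in dimension at most two.
We also obtain a Koszul Artin-Schelter regular counterexample of dimension four, and three-dimensional counterexamples over every field that is not algebraic over a finite field.
Finally, a conjecture of Bell, Brown and Stafford on pointed Hopf algebras is shown to fail in positive characteristic.
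\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Let $A$ be a finitely generated noetherian algebra over a field $k$.
A prime ideal $P$ of $A$ is {\em primitive} when it is the annihilator of a simple left module, and one would like to recognise such primes without having to produce the module.
There are two candidate tests.
The prime $P$ is {\em rational} if the centre of the Goldie quotient ring $\Frac(A/P)$ is algebraic over $k$.
It is {\em locally closed} if it differs from the intersection of the primes that properly contain it.
When $k=\C$ one always has
\begin{equation}\label{implications}
\text{locally closed}\ \Longrightarrow\ \text{primitive}\ \Longrightarrow\ \text{rational},
\end{equation}
see~\cite[II.7]{BG}.
If the three conditions agree on all primes then $A$ satisfies the {\em Dixmier-Moeglin equivalence}.
The name comes from the case of enveloping algebras~\cite{Dixmier,Moeglin}.
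Later instances include many quantised coordinate rings~\cite{GL}, twisted homogeneous coordinate rings of surfaces~\cite{BRS}, and cocommutative complex Hopf algebras of finite Gelfand-Kirillov dimension~\cite{BL}.
The subject is surveyed in~\cite{Bell}.

The early counterexamples, due to Lorenz~\cite{Lorenz} and Irving~\cite{Irving}, have infinite Gelfand-Kirillov (GK) dimension.
Bell, Launois, Le\'on S\'anchez and Moosa~\cite[Theorem~9.1]{BLLM} found counterexamples of each integer GK dimension $d\geq 4$, and to our knowledge no smaller dimension has been recorded.
This leaves the problem of whether the equivalence holds in GK dimension less than four.
There is evidence that it should.
The Poisson analogue holds in Krull dimension at most three and fails from four onward~\cite[Theorem~7.3 and Corollary~5.3]{BLLM}.
Moreover, if $R$ is a complex affine domain of dimension at most two, then the equivalence holds for every skew polynomial ring $R[x;\delta]$ by~\cite{BLM}, and for every $R[x;\sigma]$ of finite GK dimension by~\cite{BRS}.

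In this article we settle the problem in the negative.
The complex algebra with generators $e,h,f$ and relations
\begin{equation}\label{main}
[h,e]=e,\qquad [f,e]=2h,\qquad [h,f]=-f+ef-h^2+h
\end{equation}
is a noetherian domain of GK dimension three in which $(0)$ is primitive but not locally closed.
It has a filtration whose associated graded ring is a commutative polynomial ring, and there are such examples in every dimension $d\geq 3$ (Theorem~\ref{three}).
Homogenising~\eqref{main} gives a Koszul Artin-Schelter regular algebra of global dimension four for which the equivalence fails (Corollary~\ref{regular}).
In the other direction, Theorem~\ref{two} proves the equivalence for filtered algebras whose associated graded ring is a normal affine domain of dimension at most two.
So for filtered deformations of normal domains the threshold is exactly three, one less than for Poisson algebras.
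We do not decide the case of GK dimension two for arbitrary noetherian algebras.

Our construction has a parallel in~\cite{BLLM}.
There one starts with a vector field $\delta$ that has no rational first integral, which makes $(0)$ rational in $R[x;\delta]$, but that has a countable Zariski dense family of special trajectories, which prevents $(0)$ from being locally closed.
The vector field comes from a Manin kernel and the special trajectories are its torsion points, on which certain transcendental first integrals take rational values.
These trajectories are algebraic curves, and by~\cite[Theorem~6.1]{BLLM} a vector field on a surface with no rational first integral has only finitely many of those.
Here we obtain a prime ideal from a trajectory that is {\em not} algebraic.
We use a second order operator that has a regular singularity wherever a trajectory crosses a fixed transversal.
Call the trajectory {\em resonant} if the two exponents at the crossing differ by a positive integer~$n$.
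It then gives rise to a simple module of dimension $n$, and the resonant trajectories take over the role of the torsion points.
For~\eqref{main} the vector field is $\partial_e+w\partial_w$, and resonance occurs when the first integral $w\exp(-e)$ equals $(n^2-1)/4$.
The construction is birationally available for every vector field without rational first integrals in dimension at least two (Corollary~\ref{birational}).

In Section~\ref{fields} we replace the derivation by an automorphism in order to treat other base fields, including fields of positive characteristic.
The algebras that arise there are not new: they are localisations of the down-up algebras of Benkart and Roby~\cite{BR}.
Finite-dimensional modules and primitivity for down-up algebras were studied in~\cite{CM,JordanDU,KK}, so the ingredients of that section are largely in the literature, though we have not seen the consequence for the Dixmier-Moeglin equivalence drawn.
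In Section~\ref{hopf} we return to torsion points and apply them to a conjecture on pointed Hopf algebras from~\cite{BBS}.

An {\em affine domain} will mean a finitely generated commutative algebra without zero divisors.
Until Section~\ref{fields} the base field is $\C$ and all derivations are $\C$-linear.

\section{Subalgebras of a skew polynomial ring}\label{skew}

\noindent
Here we explain how rationality and primitivity are controlled by the derivation.
Let $R$ be an affine domain with a derivation $\delta$, and suppose that $e\in R$ satisfies $\delta(e)=1$.
Set
$$R':=R[e^{-1}],\qquad T:=R'[x;\delta],\qquad h:=ex\in T,$$
where $xr=rx+\delta(r)$ for $r\in R'$.
Then $T$ is a noetherian domain~\cite[Theorem~1.2.9]{MR}.
A {\em $\delta$-ideal} is an ideal stable under $\delta$.

\begin{lemma}\label{basic}
Let $A$ be a subalgebra of $T$ that contains $R$ and $h$.
\begin{itemize}
\item[(i)] $A$ is an Ore domain, $\Frac(A)=\Frac(T)$, and $\GK A=\dim R+1$.
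\item[(ii)] Every nonzero ideal of $A$ contains a nonzero element of $R$.
\item[(iii)] The centre of $\Frac(A)$ is the field of constants of $\big(\Frac(R),\delta\big)$.
\item[(iv)] If some maximal ideal of $R'$ contains no nonzero $\delta$-ideal, then $(0)$ is a primitive ideal of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Part~(i).
We have $e^jx^j=h(h-1)\cdots(h-j+1)$ and $he=e(h+1)$.
Hence, given $a\in T$, both $e^Na$ and $ae^N$ belong to $A$ for large $N$.
This gives the first two assertions.
The subalgebra generated by $R$ and $h$ is the skew polynomial ring $R[h;e\delta]$.
Both it and $T$ have GK dimension $\dim R+1$, by~\cite[Proposition~3.5 and Theorem~4.5]{KL}, and $A$ lies between them.

Part~(ii).
For $r_j\in R'$ we have
\begin{equation}\label{ade}
\Big[\sum_j r_jx^j,\,e\Big]=\sum_j jr_jx^{j-1}.
\end{equation}
Taking repeated commutators with $e$, we find that a nonzero ideal contains a nonzero element of $R'$.
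Now multiply by a power of $e$.

Part~(iii).
Constants are clearly central.
If $c\in\Frac(A)$ is central then $\{a\in A:ca\in A\}$ is a nonzero ideal, so it contains some nonzero $r\in R$.
As $cr\in T$ commutes with $e$, it lies in $R'$ by~\eqref{ade}.
Thus $c\in\Frac(R)$, and $\delta(c)=[x,c]=0$.

Part~(iv).
Let $\mathfrak m$ be such a maximal ideal and let $c\in\C^\times$ be the residue of $e$.
The module $M:=T/T\mathfrak m$ has basis $x^j\bar 1$, $j\geq 0$, and $(e-c)x^j\bar 1=-jx^{j-1}\bar 1$.
So every nonzero $T$-submodule contains $\bar 1$, and $M$ is simple over $T$.
Since $e-c$ acts locally nilpotently, $e^{-1}$ acts on each vector as a polynomial in $e$.
As $A$ and $e^{-1}$ generate $T$, the module $M$ is simple over $A$ as well.
Its annihilator in $T$ meets $R'$ in a $\delta$-ideal contained in $\mathfrak m$, hence in $(0)$.
By~(ii), applied to $T$, the annihilator is zero.
\end{proof}

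The hypothesis of~(iv) can be checked by hand in our explicit examples.
In general we use the following consequence of~\cite[Theorem~3.2]{BLLM}, which is derived there in the proof of Theorem~9.1.

\begin{fact}\label{ratprim}
If $\delta$ is a derivation of a complex affine domain $B$ and the field of constants of $\Frac(B)$ is $\C$, then some maximal ideal of $B$ contains no nonzero $\delta$-ideal.
\end{fact}

\section{A differential-algebraic construction}\label{construction}

\noindent
We keep the notation of Section~\ref{skew} and fix a further element $w\in R$.

\begin{definition}
Let $f:=ex^2-we^{-1}\in T$.
We write $A(R,\delta,e,w)$ for the subalgebra of $T$ generated by $R$, $h$ and $f$.
\end{definition}

When $w$ is a scalar, $e,h,f$ give a classical realisation of $\mathfrak{sl}_2$ by differential operators, with $w$ the value of the Casimir element.
We are interested in letting $w$ vary along the trajectories of $\delta$.
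This section is devoted to the following result.

\begin{theorem}\label{general}
The algebra $A=A(R,\delta,e,w)$ is a finitely generated noetherian domain of GK dimension $\dim R+1$.
Suppose that $w$ is nonconstant on some irreducible component of the hypersurface $e=0$ in $\spec R$.
Then $(0)$ is an intersection of maximal ideals of finite codimension in $A$.
In particular, $(0)$ is not locally closed.
\end{theorem}

\subsection{The relations}

\begin{lemma}\label{relations}
For all $r\in R$ we have
\begin{align*}
[h,r]&=e\delta(r), & [f,r]&=2\delta(r)h+e\delta^2(r),\\
[h,f]&=-f-\delta(w), & ef&=h^2-h-w.
\end{align*}
Moreover, $A$ is left and right noetherian.
\end{lemma}

\begin{proof}
The first line follows from $[x,r]=\delta(r)$ and $[x^2,r]=2\delta(r)x+\delta^2(r)$.
The third identity follows from $[h,ex^2]=-ex^2$ and $[h,we^{-1}]=\delta(w)-we^{-1}$, and the fourth from $e^2x^2=h^2-h$.

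Filter $A$ by giving weight $0$ to $R$, weight $1$ to $h$, and weight $2$ to $f$.
The first three identities show that the associated graded algebra is commutative.
It is generated by $R$ and two further elements, so it is noetherian.
Hence so is $A$, by~\cite[Theorem~1.6.9]{MR}.
\end{proof}

\subsection{Modules from resonant trajectories}

\begin{proposition}\label{modules}
Let $n\geq 1$, and let $\xi$ be a closed point of $\spec R$ with
$$e(\xi)=0\qquad\text{and}\qquad w(\xi)=\frac{n^2-1}{4}.$$
Then $A$ has a simple module $M_\xi$ of dimension $n$ such that an element $r\in R$ annihilates $M_\xi$ if and only if $(\delta^jr)(\xi)=0$ for $0\leq j<n$.
\end{proposition}

\begin{proof}
Expansion along the trajectory through $\xi$ is the ring homomorphism
$$\phi:R\to\C[[s]],\qquad \phi(r)=\sum_{j\geq 0}(\delta^jr)(\xi)\,\frac{s^j}{j!}.$$
It satisfies $\phi(\delta r)=\frac{d}{ds}\phi(r)$ and $\phi(e)=s$, so it extends to a differential homomorphism $R'\to\C((s))$.
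Put $\lambda:=(1-n)/2$.
Then $T$ acts on the space of formal series $s^\lambda\C((s))$, with $r$ acting as multiplication by $\phi(r)$ and $x$ as $\frac{d}{ds}$.

For $j\in\mathbb Z$ let $L_j:=s^{\lambda+j}\C[[s]]$.
Each $L_j$ is stable under $R$ and under $h=s\frac{d}{ds}$.
Since
$$(\lambda+j)(\lambda+j-1)-\frac{n^2-1}{4}=j(j-n),$$
we have, for every $g\in\C[[s]]$,
$$f\cdot s^{\lambda+j}g\ \equiv\ j(j-n)\,g(0)\,s^{\lambda+j-1}\pmod{L_j}.$$
So $L_j$ is an $A$-submodule exactly when $j=0$ or $j=n$.

Let $M_\xi:=L_0/L_n$.
A submodule of $M_\xi$ is stable under multiplication by $s$, and so is of the form $L_j/L_n$ with $0\leq j\leq n$.
It follows that $M_\xi$ is simple.
Finally, $r$ annihilates $M_\xi$ if and only if $s^n$ divides $\phi(r)$.
\end{proof}

\subsection{The proof of Theorem~\ref{general}}
The first assertion is contained in Lemmas~\ref{basic}(i) and~\ref{relations}.
Let $Z$ be a component of $e=0$ on which $w$ is nonconstant, and let $\mathfrak p\subset R$ be its prime ideal.
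By Krull's principal ideal theorem, $\mathfrak p$ has height one.
For $j\geq 0$ set
$$Z_j:=\Big\{\xi\in Z(\C): w(\xi)=\frac{n^2-1}{4}\text{ for some integer }n>j\Big\}.$$
On any nonempty open subset of $Z$ the function $w$ omits only finitely many values.
Hence each $Z_j$ is Zariski dense in $Z$.

Let $I$ be the intersection of the annihilators of the modules $M_\xi$ for $\xi\in Z_0$.
These annihilators are maximal ideals of finite codimension, and they are nonzero because $A$ is infinite-dimensional.
Suppose that $r\in I\cap R$.
By Proposition~\ref{modules}, $\delta^jr$ vanishes on $Z_j$, and so $\delta^jr\in\mathfrak p$ for all $j\geq 0$.
That is, $r$ lies in the kernel $\mathfrak q$ of the homomorphism
$$R\to (R/\mathfrak p)[[s]],\qquad a\mapsto\sum_{j\geq 0}(\delta^ja+\mathfrak p)\frac{s^j}{j!}.$$
Now $\mathfrak q$ is a prime ideal contained in $\mathfrak p$, and $e\in\mathfrak p\setminus\mathfrak q$ because $\delta(e)=1$.
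Therefore $\mathfrak q=(0)$.
We have shown that $I\cap R=(0)$, and Lemma~\ref{basic}(ii) gives $I=(0)$.\qed

\begin{corollary}\label{birational}
Let $K$ be a finitely generated field extension of $\C$ of transcendence degree $d-1\geq 2$, and let $\delta$ be a derivation of $K$ whose field of constants is $\C$.
Then $\Frac\big(K[x;\delta]\big)$ is the quotient ring of a finitely generated noetherian domain of GK dimension $d$ in which $(0)$ is primitive but not locally closed.
\end{corollary}

\begin{proof}
Choose algebraically independent $e_0,w\in K$.
Then $\delta(e_0)\neq 0$.
Dividing both $\delta$ and $x$ on the left by $\delta(e_0)$ changes neither the constants nor the ring $K[x;\delta]$, so we may assume that $\delta(e_0)=1$.
Take an affine domain containing $e_0$ and $w$ with fraction field $K$, and invert a common denominator of the derivatives of its generators.
The result is a $\delta$-stable affine domain $R$.

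The image of $(e_0,w):\spec R\to\mathbb A^2$ contains a dense open set.
So there is $c\in\C$ such that $w$ takes infinitely many values on the hypersurface $e_0=c$.
Put $e:=e_0-c$.
Theorem~\ref{general} applies to $A(R,\delta,e,w)$, and the remaining assertions follow from Lemma~\ref{basic} and Fact~\ref{ratprim}.
\end{proof}

\section{A counterexample in dimension three}\label{example}

\noindent
We now choose the differential ring so that the resulting algebra is a deformation of affine space.
Fix $d\geq 3$, let $m:=d-3$, and set
$$R:=\C[e,z_0,\dots,z_m],\qquad \delta(e)=1,\qquad \delta(z_i)=e^iz_i.$$
Define $A_d:=A(R,\delta,e,w)$, where $w:=z_0$.

\begin{lemma}\label{monomial}
Every nonzero $\delta$-ideal of $R$ contains a monomial in $z_0,\dots,z_m$.
\end{lemma}

\begin{proof}
For $\alpha\in\mathbb N^{m+1}$ let $c_\alpha:=\sum_i\alpha_ie^i$, so that $\delta(pz^\alpha)=(p'+c_\alpha p)z^\alpha$ for $p\in\C[e]$.
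In the given ideal choose a nonzero $r=\sum_\alpha p_\alpha z^\alpha$ with as few nonzero $p_\alpha\in\C[e]$ as possible.
Suppose that $p_\alpha,p_\beta\neq 0$ for some $\alpha\neq\beta$.
The element $p_\alpha\delta(r)-(p_\alpha'+c_\alpha p_\alpha)r$ has fewer terms than $r$, so it is zero.
Its coefficient of $z^\beta$ yields
$$\frac{p_\beta'}{p_\beta}-\frac{p_\alpha'}{p_\alpha}=c_\alpha-c_\beta.$$
This is impossible, as the left side vanishes at $e=\infty$ and the right side is a nonzero polynomial.
So $r=p_\alpha z^\alpha$, and applying $(\delta-c_\alpha)^{\deg p_\alpha}$ produces a nonzero scalar multiple of $z^\alpha$.
\end{proof}

From now on a {\em filtration} of an algebra $A$ is an exhaustive chain of subspaces $\C=F_0\subseteq F_1\subseteq\cdots$ with $F_iF_j\subseteq F_{i+j}$.
If $\gr A$ is commutative and finitely generated, then $A$ is finitely generated and noetherian, and $\GK A=\dim\gr A$; see~\cite[Theorem~1.6.9]{MR} and~\cite[Proposition~6.6]{KL}.

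\begin{theorem}\label{three}
For every $d\geq 3$, the algebra $A_d$ is a finitely generated noetherian domain of GK dimension $d$ in which $(0)$ is primitive and rational but not locally closed.
It has a filtration for which $\gr A_d$ is a commutative polynomial ring in $d$ variables.
The algebra $A_3$ is presented by~\eqref{main}.
\end{theorem}

\begin{proof}
Theorem~\ref{general} applies, since $z_0$ is nonconstant on $e=0$.
By Lemma~\ref{monomial}, the maximal ideal $(e-1,z_0-1,\dots,z_m-1)$ of $R'$ contains no nonzero $\delta$-ideal.
So $(0)$ is primitive by Lemma~\ref{basic}(iv), and rational by~\eqref{implications}.

As $w=h^2-h-ef$, the $d$ elements $e,z_1,\dots,z_m,h,f$ generate $A_d$.
Since $\delta(w)=w$, Lemma~\ref{relations} gives the relations~\eqref{main}.
The only other nonzero commutators of generators are
$$[h,z_i]=e^{i+1}z_i,\qquad [f,z_i]=2e^iz_ih+(ie^i+e^{2i+1})z_i\qquad(1\leq i\leq m).$$
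Let $N:=d-1$, so that $N\geq 2$ and $m=N-2$.
Filter $A_d$ by giving weight $1$ to $e,z_1,\dots,z_m$, weight $N$ to $h$, and weight $2N-1$ to $f$.
Then $[h,e]$ and the $[h,z_i]$ have weight at most $N$, the elements $[f,e]$ and $[f,z_i]$ have weight at most $2N-1$, and $[h,f]$ has weight at most $2N$.
In each case this is less than the sum of the weights of the two generators.
Hence $\gr A_d$ is a quotient of a polynomial ring in $d$ variables.
Its dimension is $\GK A_d=d$, so it is the polynomial ring itself.

In particular the monomials $e^ih^jf^l$ form a basis of $A_3$.
The same weights show that these monomials span the algebra presented by~\eqref{main}, which therefore maps isomorphically onto $A_3$.
\end{proof}

\begin{remark}
The proof of the Poisson equivalence in dimension three uses that Poisson points are not dense~\cite[Lemma~7.2]{BLLM}.
It is this step that has no noncommutative counterpart.
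The Poisson version of~\eqref{main} is
$$\{h,e\}=e,\qquad \{f,e\}=2h,\qquad \{h,f\}=-f+ef-h^2.$$
Its only Poisson point is the origin, whereas $A_3$ has simple modules of every finite dimension, and their annihilators are dense in $\spec A_3$.
\end{remark}

\begin{corollary}\label{regular}
There is a noetherian Koszul Artin-Schelter regular domain of global dimension four that does not satisfy the Dixmier-Moeglin equivalence.
\end{corollary}

\begin{proof}
Let $B_0:=\C[t,e][h;te\frac{\partial}{\partial e}]$, with all generators in degree one.
Let $\sigma$ be the graded automorphism of $B_0$ that fixes $t$ and $e$ and sends $h$ to $h-e+t$.
There is a $\sigma$-derivation $\partial$ of $B_0$ with $\partial t=0$, $\partial e=2ht$ and $\partial h=h^2-ht$.
Indeed, the centrality of $t$ is clearly respected, and the rule $\partial(ab)=\sigma(a)\partial(b)+\partial(a)b$ sends the remaining relation $he-eh-et$ to
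$$-2eht+[h^2-ht,e]=-2eht+(2eht+et^2)-et^2=0.$$
Then $B:=B_0[f;\sigma,\partial]$ is a fourfold iterated graded Ore extension of $\C$ with generators in degree one.
It is standard that such an algebra is a noetherian Koszul Artin-Schelter regular domain of global dimension four.
Setting $t=1$ turns its relations into~\eqref{main}, so $A_3$ is a quotient of $B$.
The kernel is a primitive ideal that is not locally closed.
\end{proof}

\section{A finiteness theorem in dimension two}\label{dimtwo}

\noindent
The following shows that the bound $d\geq 3$ in Theorem~\ref{three} cannot be improved, even if the polynomial ring is replaced by an arbitrary normal domain.

\begin{theorem}\label{two}
Let $A$ be a filtered $\C$-algebra such that $\gr A$ is a normal affine domain of dimension at most two.
Then $A$ satisfies the Dixmier-Moeglin equivalence.
\end{theorem}

We will bound the number of finite-dimensional simple modules by counting traces.
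This method is used by Etingof and Schedler~\cite{ES} when there are finitely many symplectic leaves.
We avoid that hypothesis by considering traces only on the commutator ideal.
For the comparison of commutators with differential forms, see also~\cite{FS}.
Below, $\Omega^j_S$ is the $j$th exterior power of the module of K\"ahler differentials of $S$ over $\C$.

\begin{proposition}\label{traces}
Let $A$ be a filtered $\C$-algebra such that $S=\gr A$ is commutative and $\Omega_S^3$ is finite-dimensional.
Then $A$ has at most $\dim_{\C}\Omega^3_S$ isomorphism classes of finite-dimensional simple modules of dimension greater than one.
\end{proposition}

\begin{proof}
Let $[A,A]$ be the linear span of the commutators, and let $I$ be the ideal they generate.
Let $E\subseteq\Omega^2_S$ be the linear span of the forms $db\wedge dc$.
Given pairwise nonisomorphic modules $M_1,\dots,M_r$ as in the statement, we prove that
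\begin{equation}\label{chain}
r\ \leq\ \dim I/[A,A]\ \leq\ \dim\Omega^2_S/E\ \leq\ \dim\Omega^3_S.
\end{equation}

By the density theorem, $A$ maps onto $\prod_i\End_{\C}(M_i)$.
The latter has no nonzero commutative quotient, so $I$ also maps onto it.
Taking the $r$ traces gives a surjection $I/[A,A]\to\C^r$, which proves the first inequality.

For the second, let $I_n$ be the span of the elements $a[b,c]$ with $a\in F_\alpha$, $b\in F_\beta$, $c\in F_\gamma$ and $\alpha+\beta+\gamma\leq n$.
The identity $[b,c]a=[b,ca]-c[b,a]$ shows that $I=\bigcup_nI_n$.
Left multiplication makes $G:=\bigoplus_nI_n/I_{n-1}$ a graded $S$-module, and the commutator induces an alternating bilinear map $S\times S\to G$.
With $a,b,c$ as above we have $[b,c]\in F_{\beta+\gamma-1}$, and hence
$$[b,c]a-a[b,c]=\big[[b,c],a\big]\in I_{n-1}.$$
Together with the Leibniz rule, this shows that the bilinear map is a derivation in each variable.
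We obtain a surjection $\Omega^2_S\to G$ that carries $E$ into the associated graded space of the subspace $[A,A]\subseteq I$.
The second inequality follows.

For the third, let $a,b,c\in S$ be homogeneous of degrees $\alpha,\beta,\gamma$.
As $d(ab)\wedge dc\in E$, and similarly for cyclic permutations, we have
$$a\,db\wedge dc\ \equiv\ b\,dc\wedge da\ \equiv\ c\,da\wedge db\pmod E.$$
So contraction with the Euler derivation of $S$ sends $da\wedge db\wedge dc$ to an element congruent to $(\alpha+\beta+\gamma)\,a\,db\wedge dc$ modulo $E$.
If $\alpha+\beta+\gamma=0$ then $db=0$.
Hence contraction induces a surjection $\Omega^3_S\to\Omega^2_S/E$, and~\eqref{chain} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
The algebra $A$ is a noetherian domain of GK dimension at most two, and we may assume that it is not commutative.
If $P$ is a nonzero prime then $\GK A/P\leq 1$ by~\cite[Proposition~3.15]{KL}, so $A/P$ satisfies a polynomial identity by~\cite{SW}.
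In a finitely generated complex PI algebra the Dixmier-Moeglin equivalence holds, and each prime is an intersection of annihilators of finite-dimensional simple modules; see~\cite[\S3]{Bell} and~\cite[\S13.10]{MR}.
By~\eqref{implications}, it therefore suffices to show that $(0)$ is locally closed.

Being normal of dimension at most two, $S=\gr A$ has finitely many singular points.
The finitely generated module $\Omega^3_S$ is supported on these, so it is finite-dimensional.
By Proposition~\ref{traces}, the finite-dimensional simple modules of dimension greater than one have only finitely many annihilators $Q_1,\dots,Q_r$.
Each is nonzero, because a matrix algebra of size greater than one is not a domain.
The one-dimensional modules are annihilated by the commutator ideal $I\neq(0)$.
Thus every nonzero prime contains the nonzero ideal $IQ_1\cdots Q_r$.
\end{proof}

\section{Other base fields}\label{fields}

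\noindent
The construction of Section~\ref{construction} needs characteristic zero.
Its discrete analogue does not.
Trajectories are now orbits of an automorphism, and the special orbits are those that meet a fixed curve twice.

\begin{theorem}\label{anyfield}
Let $k$ be a field that is not algebraic over a finite field.
There is a finitely generated noetherian $k$-algebra of GK dimension three that is a domain, and in which $(0)$ is primitive and rational but not locally closed.
\end{theorem}

\begin{proof}
Choose multiplicatively independent $q_1,q_2\in k^\times$.
We can take $2$ and $3$ in characteristic zero, and otherwise $\tau$ and $\tau+1$ with $\tau$ transcendental over the prime field.
Let $R:=k[y^{\pm1},z^{\pm1}]$, with $\sigma(y)=q_1y$ and $\sigma(z)=q_2z$, and let $T:=R[u^{\pm1};\sigma]$, where $ur=\sigma(r)u$.
This is a quantum torus with no nontrivial central monomial, so it is simple with centre $k$ by~\cite[Proposition~1.3]{MP}.
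It follows that $\Frac(T)$ has centre $k$.

Let $A\subset T$ be generated by $R$, $u$ and $v:=u^{-1}(1+y+z)$.
This is a generalised Weyl algebra over $R$, and hence noetherian~\cite{Bavula}.
It lies between $R[u;\sigma]$ and $T$.
So $\GK A=3$, and $T$ is the localisation of $A$ at the powers of $u$.
In particular $(0)$ is rational.
Ideals of a noetherian ring extend to ideals of its localisations~\cite[Proposition~2.1.16]{MR}, so every nonzero ideal of $A$ contains a power of $u$.

Make $R$ a $T$-module by letting $u$ act as $\sigma$.
The monomials are eigenvectors of $u$ with distinct eigenvalues, so a nonzero $A$-submodule contains a monomial and hence equals $R$.
No power of $u$ annihilates this simple module, so $(0)$ is primitive.

It remains to show that no power of $u$ lies in all the nonzero primes.
For $\xi=(b,c)\in(k^\times)^2$ and $j\in\mathbb Z$ put $\xi_j:=(q_1^jb,q_2^jc)$; these points are distinct.
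Let $\ell$ be the line $1+y+z=0$.
For each $n\geq 1$ there is exactly one $\xi$ with $\xi_0,\xi_n\in\ell$, namely
$$\xi=\left(\frac{q_2^n-1}{q_1^n-q_2^n},\ \frac{1-q_1^n}{q_1^n-q_2^n}\right).$$
Let $\Sigma$ be the set of points obtained in this way.
If $\Sigma$ were finite, then some $\xi\in\Sigma$ would have $\xi_n\in\ell$ for infinitely many $n>0$, and all of these $\xi_n$ would belong to $\Sigma$.
So $\Sigma$ is infinite.
For $\xi\in\Sigma$ let $n(\xi)$ be the least $n\geq 1$ with $\xi_n\in\ell$.
By uniqueness, the function $n(\xi)$ is injective, and hence unbounded.

Fix $\xi=(b,c)\in\Sigma$ and let $n=n(\xi)$.
The formulas $rm_j=r(\xi_j)m_j$ and $um_j=m_{j-1}$ define a $T$-module with basis $(m_j:j\in\mathbb Z)$, in which
$$vm_j=(1+q_1^jb+q_2^jc)\,m_{j+1}.$$
Thus the span $L_j$ of $\{m_i:i\leq j\}$ is an $A$-submodule exactly when $\xi_j\in\ell$.
The only $u$-stable subspaces of $L_n/L_0$ are the $L_j/L_0$, so $L_n/L_0$ is a simple $A$-module of dimension $n$.
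Its annihilator is a nonzero prime that does not contain $u^{n-1}$.
As $n$ can be arbitrarily large, $(0)$ is not locally closed.
\end{proof}

\section{Pointed Hopf algebras in positive characteristic}\label{hopf}

\noindent
Bell, Brown and Stafford~\cite[Conjecture~1.1]{BBS} propose that three properties of a finitely generated noetherian pointed Hopf algebra are equivalent: having finite GK dimension, satisfying the Dixmier-Moeglin equivalence, and having a nilpotent-by-finite group of group-like elements.
Under natural finiteness hypotheses they prove this for cocommutative Hopf algebras in characteristic zero~\cite[Corollary~2.14]{BBS}.
We show that in positive characteristic the third property implies neither of the others.
The example is an additive analogue of those of Lorenz~\cite{Lorenz} and Jordan~\cite{Jordan93}, made possible by the Frobenius map.
It says nothing about whether the first property implies the second, which is the subject of the conjecture of Bell and Leung~\cite{BL}.

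\begin{theorem}\label{pointed}
Over any field $k$ of characteristic $p>0$ there is a finitely generated noetherian cocommutative pointed Hopf algebra whose group of group-like elements is infinite cyclic, but which has infinite GK dimension and does not satisfy the Dixmier-Moeglin equivalence.
\end{theorem}

\begin{proof}
Let $R:=k[y,z]$ with $y$ and $z$ primitive.
As $z^p$ is primitive, $\sigma(y)=z$ and $\sigma(z)=y+z^p$ define a Hopf automorphism of $R$.
So $H:=R[u^{\pm1};\sigma]$, with $u$ group-like, is a finitely generated noetherian Hopf algebra and a domain.
As a coalgebra it is the tensor product of the connected coalgebra $R$ with $k[u^{\pm1}]$.
It is therefore cocommutative and pointed, and its group-like elements are the powers of $u$.

Let $z_n:=\sigma^n(z)$ for $n\in\mathbb Z$, so that $z_{-1}=y$ and $z_{n+1}=z_{n-1}+z_n^p$.
For $n\geq 0$, the top degree form of $z_n$ is $z^{p^n}$ and that of $z_{-1-n}$ is $\pm y^{p^n}$.
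By uniqueness of base $p$ expansions, the finite products
\begin{equation}\label{basis}
\prod_{n\in\mathbb Z}z_n^{\epsilon_n},\qquad 0\leq\epsilon_n<p,
\end{equation}
form a basis of $R$.
In particular, the $2^n$ words
$$z^{\epsilon_0}u\,z^{\epsilon_1}u\cdots z^{\epsilon_{n-1}}u=z_0^{\epsilon_0}\cdots z_{n-1}^{\epsilon_{n-1}}u^n,\qquad \epsilon_i\in\{0,1\},$$
are linearly independent, and $H$ has exponential growth.

The automorphism $\sigma$ permutes the basis~\eqref{basis}, and $\{1\}$ is the only finite orbit.
So the only eigenvectors of $\sigma$ in $R$ are scalars.
The numerator and denominator of a $\sigma$-invariant fraction in lowest terms are eigenvectors, whence the fixed field of $\sigma$ on $k(y,z)$ is $k$.
As $\sigma$ has infinite order, $k(y,z)[u^{\pm1};\sigma]$ is then simple with centre $k$.
Thus $(0)$ is rational in $H$.

For each power $q>1$ of $p$, the ideal $\mathfrak a_q:=(y^q-y,z^q-z)$ of $R$ is radical and $\sigma$-stable.
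The leading coefficients of a nilpotent ideal of $(R/\mathfrak a_q)[u^{\pm1};\sigma]$ form a nilpotent ideal of $R/\mathfrak a_q$, so $H/\mathfrak a_qH$ is semiprime.
Hence $\mathfrak a_qH$ is an intersection of nonzero primes.
Every nonzero element of $\mathfrak a_q$ has degree at least $q$, so $\bigcap_q\mathfrak a_qH=(0)$.
Therefore $(0)$ is not locally closed.
\end{proof}

By Bergman's gap theorem~\cite[Theorem~2.5]{KL} and~\cite{SW}, the prime quotients of a finitely generated algebra of GK dimension less than two satisfy polynomial identities.
What Theorems~\ref{three} and~\ref{two} leave open is thus the following.

\begin{question}
Does the Dixmier-Moeglin equivalence hold for every finitely generated noetherian $\C$-algebra $A$ with $2\leq\GK A<3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bavula} V.~V. Bavula, {\em Generalized Weyl algebras and their representations}, St. Petersburg Math. J. {\bf 4} (1993), 71--92.

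\bibitem{Bell} J.~P. Bell, {\em On the importance of being primitive}, arXiv:2008.06605.

\bibitem{BBS} J.~P. Bell, K.~A. Brown and J.~T. Stafford, {\em Pointed Hopf algebras, the Dixmier-Moeglin equivalence and noetherian group algebras}, arXiv:2507.23730.

\bibitem{BLLM} J.~Bell, S.~Launois, O.~Le\'on S\'anchez and R.~Moosa, {\em Poisson algebras via model theory and differential-algebraic geometry}, J. Eur. Math. Soc. {\bf 19} (2017), 2019--2049; arXiv:1406.0867.

\bibitem{BLM} J.~Bell, O.~Le\'on S\'anchez and R.~Moosa, {\em $D$-groups and the Dixmier-Moeglin equivalence}, Algebra Number Theory {\bf 12} (2018), 343--378.

\bibitem{BL} J.~P. Bell and W.~H. Leung, {\em The Dixmier-Moeglin equivalence for cocommutative Hopf algebras of finite Gelfand-Kirillov dimension}, Algebr. Represent. Theory {\bf 17} (2014), 1843--1852.

\bibitem{BRS} J.~Bell, D.~Rogalski and S.~J. Sierra, {\em The Dixmier-Moeglin equivalence for twisted homogeneous coordinate rings}, Israel J. Math. {\bf 180} (2010), 461--507.

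\bibitem{BR} G.~Benkart and T.~Roby, {\em Down-up algebras}, J. Algebra {\bf 209} (1998), 305--344.

\bibitem{BG} K.~A. Brown and K.~R. Goodearl, {\em Lectures on algebraic quantum groups}, Birkh\"auser, 2002.

\bibitem{CM} P.~A.~A.~B. Carvalho and I.~M. Musson, {\em Down-up algebras and their representation theory}, J. Algebra {\bf 228} (2000), 286--310.

\bibitem{Dixmier} J.~Dixmier, {\em Id\'eaux primitifs dans les alg\`ebres enveloppantes}, J. Algebra {\bf 48} (1977), 96--112.

\bibitem{ES} P.~Etingof and T.~Schedler, {\em Poisson traces and $D$-modules on Poisson varieties}, with an appendix by I.~Losev, Geom. Funct. Anal. {\bf 20} (2010), 958--987.

\bibitem{FS} B.~Feigin and B.~Shoikhet, {\em On $[A,A]/[A,[A,A]]$ and on a $W_n$-action on the consecutive commutators of free associative algebras}, Math. Res. Lett. {\bf 14} (2007), 781--795.

\bibitem{GL} K.~R. Goodearl and E.~S. Letzter, {\em The Dixmier-Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras}, Trans. Amer. Math. Soc. {\bf 352} (2000), 1381--1403.

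\bibitem{Irving} R.~S. Irving, {\em Noetherian algebras and the Nullstellensatz}, Lecture Notes in Math. {\bf 740}, Springer, 1979, 80--87.

\bibitem{Jordan93} D.~A. Jordan, {\em Primitivity in skew Laurent polynomial rings and related rings}, Math. Z. {\bf 213} (1993), 353--371.

\bibitem{JordanDU} D.~A. Jordan, {\em Down-up algebras and ambiskew polynomial rings}, J. Algebra {\bf 228} (2000), 311--346.

\bibitem{KK} E.~Kirkman and J.~Kuzmanovich, {\em Primitivity of noetherian down-up algebras}, Comm. Algebra {\bf 28} (2000), 2983--2997.

\bibitem{KL} G.~R. Krause and T.~H. Lenagan, {\em Growth of algebras and Gelfand-Kirillov dimension}, revised edition, Amer. Math. Soc., 2000.

\bibitem{Lorenz} M.~Lorenz, {\em Primitive ideals of group algebras of supersoluble groups}, Math. Ann. {\bf 225} (1977), 115--122.

\bibitem{MP} J.~C. McConnell and J.~J. Pettit, {\em Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. (2) {\bf 38} (1988), 47--55.

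\bibitem{MR} J.~C. McConnell and J.~C. Robson, {\em Noncommutative noetherian rings}, revised edition, Amer. Math. Soc., 2001.

\bibitem{Moeglin} C.~Moeglin, {\em Id\'eaux primitifs des alg\`ebres enveloppantes}, J. Math. Pures Appl. {\bf 59} (1980), 265--336.

\bibitem{SW} L.~W. Small and R.~B. Warfield, Jr., {\em Prime affine algebras of Gelfand-Kirillov dimension one}, J. Algebra {\bf 91} (1984), 386--389.

\end{thebibliography}

\end{document}
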